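\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Energy Estimates and the Spectral Representation of Spheroidal Wave Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Finster and Schmid that the oblate
spheroidal wave operator has a complete, uniformly bounded family of spectral
projectors depending holomorphically on the aspherical parameter $\Omega$ near
the real axis.

The main step is a lower bound for the eigenvalue gaps at real $\Omega$. It comes
from an energy inequality for one linear combination of two consecutive
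eigenfunctions, and it is also uniform in the azimuthal number.
\end{abstract}

\section{Introduction}

When the scalar wave equation in the Kerr geometry is separated, its angular part
is the oblate spheroidal wave equation. The integral representation of the
propagator in~\cite{FKSY} requires a spectral decomposition of this equation at
complex frequencies, which was established by Finster and Schmid~\cite{FS}. Most
of their work goes into showing that, for real frequencies, the eigenvalue gaps
are large uniformly in the frequency. They develop invariant disk and convexity
estimates for the complex Riccati equation, and apply them separately in the
semiclassical region, near the turning points, in the forbidden region and near
the pole. Here we replace this analysis by one energy inequality which holds on
the whole interval. No approximate solutions are constructed, and the turning
points are never located.

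We are not aware of an earlier simplification of the proof in~\cite{FS}. Finster
and Smoller~\cite{FSm} extended the Riccati method to general spin and to a full
horizontal strip, where they obtain invariant subspaces of dimension at most two
apart from one finite block. That extension is not treated here. Among general
gap estimates in one dimension, those of Kirsch and Simon~\cite{KS} allow for
tunneling and are therefore exponentially small. Closer in spirit is the work of
Hillairet and Marzuola~\cite{HM}, who derive the spacing for potentials
$x^\gamma W(x)$ on a half-line from non-concentration of solutions, using
semiclassical measures and WKB approximations. Their approach is adapted
in~\cite{Wei} to an inverse-square potential.

To state the results, let $k\in\Z$ and $\Omega\in\C$, and consider the operator
\begin{equation}\label{op}
\A(\Omega)=-\frac{1}{\sin\vartheta}\,\frac{d}{d\vartheta}\,\sin\vartheta\,
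\frac{d}{d\vartheta}+\Big(\Omega\sin\vartheta+\frac{k}{\sin\vartheta}\Big)^2
\end{equation}
in $\Hil=L^2((0,\pi),\sin\vartheta\,d\vartheta)$. At the poles $\vartheta=0,\pi$
one requires $\Theta'\to0$ if $k=0$, and $\Theta\to0$ otherwise. The domain is
made precise in Section~\ref{secbasic}. By a projector we mean a bounded
idempotent, not necessarily selfadjoint. The following is
\cite[Theorem~1.1]{FS}, with some additional information on the constants.

\begin{Thm}\label{main}
Let $k\in\Z$, $c>0$ and
\[ U=\Big\{\Omega\in\C \;:\; |\im\Omega|<\frac{c}{1+|\re\Omega|}\Big\}. \]
There are an integer $N\geq1$, depending only on $c$, and projectors
$Q_n(\Omega)$, $n\geq0$, $\Omega\in U$, which commute with $\A(\Omega)$ and
satisfy the following.
\begin{description}
\item[(i)] Each $Q_n$ is holomorphic on $U$.
\item[(ii)] The range of $Q_0$ is an invariant subspace of dimension $N$. For
$n\geq1$, the range of $Q_n$ is a one-dimensional eigenspace, and its eigenvalue
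$\zeta_n(\Omega)$ obeys
\begin{equation}\label{evb}
\varepsilon\,n\;\leq\;|\zeta_n(\Omega)|\;\leq\;C(n)\,(1+|\Omega|).
\end{equation}
Here $\varepsilon>0$ is an absolute constant, and $C(n)$ depends only on $n$, $k$
and $c$.
\item[(iii)] The series $\sum_{n\geq0}Q_n$ converges strongly to the identity.
\item[(iv)] $\|Q_n\|\leq2$ for all $n$, $\Omega$ and $k$.
\end{description}
One can take $N=1$ if $c$ is smaller than an absolute constant. For arbitrary $c$
one can take $N=1$ on the part of $U$ where $|\re\Omega|$ exceeds a constant
depending only on $c$. In these two cases the spectrum of $\A(\Omega)$ is
discrete and consists of algebraically simple eigenvalues.
\end{Thm}

The operator preserves the subspaces $\Hil^\pm$ of functions with
$\Theta(\pi-\vartheta)=\pm\Theta(\vartheta)$. For real $\Omega=\omega$, we write
$\lambda^\pm_0<\lambda^\pm_1<\cdots$ for its eigenvalues on $\Hil^\pm$.
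Theorem~\ref{main} will be deduced from the next result, which is a quantitative
form of \cite[Theorem~1.3]{FS}.

\begin{Thm}\label{gap}
There is an absolute constant $\gamma>0$ such that
\[ \lambda^\pm_{n+1}-\lambda^\pm_n\;\geq\;\gamma\,\big(1+n+|k|+|\omega|\big)^{1/7}
\qquad\text{for all $n\geq0$, $k\in\Z$, $\omega\in\R$.} \]
\end{Thm}

We have not tried to optimize the exponent. The idea of the proof is as follows.
If two eigenvalues are close, their eigenfunctions have a small Wronskian. Some
normalized combination of them therefore has small energy at the bottom of the
potential well. Up to a small error, the energy can only decrease away from the
bottom. This confines the combination to the set where the potential is close to
the eigenvalue, and at the same time bounds its supremum. That set must then
contain a fairly long interval, which is impossible for our explicit potential
when one of the parameters is large.

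Several ingredients are borrowed. Monotone energies of this kind go back to Sonin
and P\'olya; see~\cite[\S7.31]{Sz}. The use of the Wronskian of two eigenfunctions
in gap estimates is classical; compare~\cite{KS}. Applying a quasimode estimate to
a combination of neighboring eigenfunctions is familiar from the Hautus test in
control theory~\cite{RTTT, Mi}. The reductions in Section~\ref{secbasic}
follow~\cite{FS}, and the passage from gaps to projectors is Kato's
method~\cite[V.4.5]{Kato}, as used in \cite[Section~8]{FS}. No result
of~\cite{FS} is assumed.

Section~\ref{secbasic} sets up the Sturm--Liouville problem, and
Section~\ref{secenergy} contains the energy estimates. Theorems~\ref{gap}
and~\ref{main} are proved in Sections~\ref{secgap} and~\ref{secpert},
respectively.

\section{Basic Properties of the Operator and the Potential}\label{secbasic}

We identify $\Theta\in\Hil$ with the function $e^{ik\varphi}\Theta(\vartheta)$ on
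$S^2$ and define $\A(0)$ as the corresponding restriction of $-\Delta_{S^2}$. Its
eigenfunctions $P_l^{|k|}(\cos\vartheta)$, $l\geq|k|$, have eigenvalues $l(l+1)$
and parity $(-1)^{l-k}$. They are complete and satisfy the boundary conditions, so
$\A(0)$ is the selfadjoint realization determined by these conditions. On the same
domain we set
\begin{equation}\label{pert}
\A(\Omega)=\A(0)+\Omega^2\sin^2\vartheta+2k\Omega .
\end{equation}
This is a bounded perturbation. Hence $\A(\Omega)$ has compact resolvent, and it
is selfadjoint for real $\Omega$.

By elliptic regularity, the eigenfunctions are smooth on $S^2$. In particular
$\Theta\in C^\infty([0,\pi])$, and $\Theta(0)=0$ if $k\neq0$. For two
eigenfunctions with the same eigenvalue,
$\sin\vartheta\,(\Theta_1'\Theta_2-\Theta_1\Theta_2')$ is constant and vanishes at
the poles. Thus, for every $\Omega\in\C$,
\begin{equation}\label{onedim}
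\text{all eigenspaces of $\A(\Omega)$ in $\Hil$ are one-dimensional.}
\end{equation}

From here through Section~\ref{secgap}, $\Omega=\omega$ is real.

\begin{Lemma}\label{rough}
The eigenvalues satisfy $\lambda_0^+\geq0$, $\lambda_0^-\geq2$ and
\[ 2k\omega+(n+|k|)^2\;\leq\;\lambda_n^\pm\;\leq\;C(n,k)\,(1+|\omega|). \]
\end{Lemma}
\begin{proof}
By~\eqref{op}, a normalized eigenfunction satisfies
$\lambda\geq\int_0^\pi|\Theta'|^2\sin\vartheta\,d\vartheta\geq0$. An odd $\Theta$,
viewed as an axisymmetric function on $S^2$, has mean zero. The integral is then
at least $2$ by the Poincar\'e inequality on the sphere.

The remaining bounds follow from the min-max principle. For the lower one, use
$\A(\omega)-2k\omega\geq\A(0)$. For the upper one, put $s=(1+|\omega|)^{-1/2}$ and
take the test functions $\chi(\vartheta/s)\pm\chi((\pi-\vartheta)/s)$, with $\chi$
in a fixed $(n+1)$-dimensional subspace of $C_0^\infty((\frac12,1))$. On their
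support $s/\pi\leq\sin\vartheta\leq s$. Their Rayleigh quotients are therefore at
most $C(n)s^{-2}+(|\omega|s+\pi|k|/s)^2\leq C(n,k)(1+|\omega|)$.
\end{proof}

Put $\kappa=k^2-\frac14$ and
\[ v(x)=\omega^2x+\frac{\kappa}{x}-v_0,\qquad
v_0=\begin{cases}2|\omega|\sqrt\kappa&\text{if $k\neq0$,}\\ 0&\text{if $k=0$.}\end{cases} \]
The substitution $Y(u)=\sqrt{\sin u}\;\Theta(u)$ turns
$\A(\omega)\Theta=\lambda\Theta$ into
\begin{equation}\label{SL}
-Y''+VY=\mu Y,\qquad V(u)=v(\sin^2u),\qquad \mu=\lambda-2k\omega+\tfrac14-v_0 .
\end{equation}
For fixed parity it suffices to work on $(0,\frac\pi2]$, with $Y'(\frac\pi2)=0$ in
the even case and $Y(\frac\pi2)=0$ in the odd case. The constant $v_0$ is chosen
to make part~(b) of the next lemma true.

\begin{Lemma}\label{pot}
{\rm (a)} There is $u_0\in[0,\frac\pi2]$ such that $V$ decreases to the left of
$u_0$ and increases to its right on $(0,\frac\pi2]$. If $k=0$, then $u_0=0$. If
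$k\neq0$, then $u_0>0$ and $V\geq0$.

{\rm (b)} $v(x)\leq x\,|v'(x)|$ for $0<x\leq1$.
\end{Lemma}
\begin{proof}
For $k=0$ we have $xv'=\omega^2x+\frac1{4x}>\max(v,0)$. For $k\neq0$, put
$p=|\omega|\sqrt x$ and $q=\sqrt{\kappa/x}$. Then $v=(p-q)^2$, where $p-q$ is
increasing in $x$ and negative near $0$. Moreover
$x|v'|=|p^2-q^2|\geq(p-q)^2$.
\end{proof}

\section{Energy Estimates}\label{secenergy}

In this section and the next, integrals and $L^2$ norms are taken over
$(0,\frac\pi2)$. Fix a parity and an index $n$, and put
$\delta=\lambda^\pm_{n+1}-\lambda^\pm_n$. Let $f$ and $g$ be the corresponding
real orthonormal eigenfunctions of~\eqref{SL}, with eigenvalues $\mu-\delta$ and
$\mu$. Then $\mu>0$, since $\mu=\lambda^\pm_{n+1}+\frac14$ if $k=0$, and $V\geq0$
otherwise.

Set $P=\mu-V$. A combination $h=\alpha f+\beta g$ with $\alpha^2+\beta^2=1$
satisfies $\|h\|=1$, $(hh')(\frac\pi2)=0$ and
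\begin{equation}\label{quasi}
h''+Ph=r,\qquad\text{where}\quad r=\alpha\delta f,\quad \|r\|\leq\delta .
\end{equation}
We define its energy by
\[ E=h'^2+Ph^2 . \]
If the smooth function $h/\sqrt{\sin u}$ vanishes at $u=0$, then
\begin{equation}\label{pole}
h=O(u^{3/2}),\qquad h'=O(u^{1/2})\qquad\text{as $u\searrow0$.}
\end{equation}
As $P=O(u^{-2})$, the energy then extends continuously by $E(0)=0$, and the pole
contributes no boundary terms in the integrations by parts below.

\begin{Lemma}\label{choice}
One can choose $h$ such that \eqref{pole} holds and $E(u_0)\leq\delta\sqrt\mu$.
\end{Lemma}
\begin{proof}
If $k=0$, choose $(\alpha,\beta)$ such that $h/\sqrt{\sin u}$ vanishes at $0$.
This is one linear condition, and it gives $E(u_0)=E(0)=0$.

If $k\neq0$, then \eqref{pole} holds for every combination. The Wronskian
$w=f'g-fg'$ vanishes at $0$ and satisfies $w'=\delta fg$, so that
$|w|\leq\delta$. Hence the linear map
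\[ (\alpha,\beta)\longmapsto\big(h'(u_0),\,\sqrt\mu\;h(u_0)\big) \]
of $\R^2$ has determinant of modulus $\sqrt\mu\,|w(u_0)|\leq\delta\sqrt\mu$. The
square of its smaller singular value is at most this number. For a corresponding
unit singular vector we obtain, using $V\geq0$,
\[ E(u_0)\;\leq\;h'(u_0)^2+\mu\,h(u_0)^2\;\leq\;\delta\sqrt\mu . \qedhere \]
\end{proof}

We fix this $h$ and introduce the number
\begin{equation}\label{Kdef}
K=\delta\,\big(\sqrt\mu+2\|h'\|\big).
\end{equation}

\begin{Lemma}\label{energy}
The function $h$ satisfies
\[ \|h'\|^2\leq K,\qquad \int|P|\,h^2\leq\pi K,\qquad \sup h^2\leq2K^{1/3}. \]
\end{Lemma}
\begin{proof}
By~\eqref{quasi}, $E'=-V'h^2+2rh'$. We integrate from $u_0$ to $u$. By
Lemma~\ref{pot}(a), the first term contributes a non-positive amount, whichever
side of $u_0$ the point $u$ lies on. Therefore
\begin{equation}\label{EK}
E(u)\;\leq\;E(u_0)+2\|r\|\,\|h'\|\;\leq\;K
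\qquad\text{for all $u\in(0,\tfrac\pi2]$.}
\end{equation}

Multiplying~\eqref{quasi} by $h$ and integrating by parts gives
\[ \int Ph^2=\|h'\|^2+\alpha^2\delta\;\geq\;\|h'\|^2 . \]
Thus $2\|h'\|^2\leq\int E\leq\frac\pi2K$, which proves the first inequality. With
$P_+=\max(P,0)$, we have $P_+h^2\leq K$ by~\eqref{EK}. The second inequality
follows from
\[ \int|P|\,h^2=2\int P_+h^2-\int Ph^2\;\leq\;\pi K . \]

Multiplying~\eqref{quasi} by $h^3$ instead gives
$\int Ph^4=3\|hh'\|^2+\int rh^3$, and so
\[ 4\|hh'\|^2+\int rh^3=\int Eh^2\;\leq\;K . \]
Since $h(0)=0$, we have $\sup h^2\leq2\|h\|\,\|h'\|=2\|h'\|$. Hence
$|\int rh^3|\leq2\delta\|h'\|\leq K$, and consequently $\|hh'\|^2\leq K/2$.
Finally,
\[ \sup|h|^3\;\leq\;3\int h^2|h'|\;\leq\;3\,\|h\|\,\|hh'\|\;\leq\;3\sqrt{K/2}\,, \]
which implies the third inequality.
\end{proof}

\section{Gap Estimates for the Selfadjoint Problem}\label{secgap}

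We write $a\lesssim b$ if $a\leq Cb$ with an absolute constant $C$.

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $Z=\{u\in(0,\frac\pi2]:|P(u)|\leq2\pi K\}$. The second inequality of
Lemma~\ref{energy} gives $\int_Zh^2\geq\frac12$, and the third then shows that $Z$
has measure at least $\frac14K^{-1/3}$. By Lemma~\ref{pot}(a), and because
$|P|\to\infty$ at $0$, the set $Z$ consists of at most two compact intervals. One
of them, say $[u_1,u_2]$, has length at least $\frac18K^{-1/3}$. Its image $X$
under $x=\sin^2u$ has length
\[ d=\sin(u_2+u_1)\,\sin(u_2-u_1)\;\geq\;\sin^2(u_2-u_1). \]
We have thus found an interval $X\subset(0,1]$ of length $d$ with
\begin{equation}\label{flat}
|v-\mu|\leq2\pi K\quad\text{on $X$},\qquad\qquad K^{-2/3}\lesssim d\leq1 .
\end{equation}
In particular, $1\lesssim K$. We use~\eqref{flat} twice.

First, the mean value theorem gives a point $\xi\in X$ with
$|v'(\xi)|\leq4\pi K/d$. By Lemma~\ref{pot}(b),
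\[ \mu\;\leq\;v(\xi)+2\pi K\;\leq\;\frac{6\pi K}{d}\;\lesssim\;K^{5/3}. \]
Inserting this and $\|h'\|\leq K^{1/2}\lesssim K^{5/6}$ into~\eqref{Kdef}, we get
$K\lesssim\delta K^{5/6}$, that is,
\begin{equation}\label{Kdelta}
K\lesssim\delta^6 .
\end{equation}

Second, the polynomial
\[ x\,(v(x)-\mu)=\omega^2x^2-\big(\lambda^\pm_{n+1}-2k\omega+\tfrac14\big)\,x+\kappa \]
is bounded in modulus by $2\pi K$ on $X$. Lagrange interpolation at the endpoints
and the midpoint of $X$ shows that its coefficients are $\lesssim K/d^2$ in
modulus. Together with Lemma~\ref{rough}, \eqref{flat} and~\eqref{Kdelta}, this
yields
\[ \omega^2+(1+n+|k|)^2\;\lesssim\;\frac{K}{d^2}\;\lesssim\;K^{7/3}
\;\lesssim\;\delta^{14}. \qedhere \]
\end{proof}

\section{The Non-Selfadjoint Perturbation}\label{secpert}

We use the standard properties of Riesz projectors~\cite[III.6.4--6.5]{Kato}. For
an operator with compact resolvent, the integral of $(2\pi i)^{-1}(z-\A)^{-1}$
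along a simple closed contour in the resolvent set is a projector commuting with
$\A$. Its range is the sum of the generalized eigenspaces of the enclosed
eigenvalues, and it is additive over disjoint sets of eigenvalues.

\begin{proof}[Proof of Theorem~\ref{main}]
For $\Omega=\omega+i\eta\in U$, we split~\eqref{pert} as
\[ \A(\Omega)=B+W,\qquad B=\A(\omega)+2ik\eta,\qquad
W=(\Omega^2-\omega^2)\sin^2\vartheta . \]
The operator $B$ is normal, and $\|W\|\leq2|\omega\eta|+\eta^2\leq b:=2c+c^2$. By
Theorem~\ref{gap}, there is an integer $M\geq0$, depending only on $c$, such that
\begin{equation}\label{Mdef}
\delta^\pm_m:=\lambda^\pm_{m+1}(\omega)-\lambda^\pm_m(\omega)\;\geq\;4b
\qquad\text{for all $m\geq M$ and $\Omega\in U$.}
\end{equation}
We first work in one of the spaces $\Hil^\pm$ and omit the superscript.

\medskip\noindent{\bf The resolvent estimate.}
Let $\rho(z)$ be the distance from $z$ to the spectrum of $B$, so that
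$\|(z-B)^{-1}\|=1/\rho(z)$. If $\rho(z)>b$, a Neumann series shows that $z-\A$ is
invertible with $\|(z-\A)^{-1}\|\leq1/(\rho(z)-b)$. The spectrum of $\A$ therefore
lies in the closed disks $D_j$ of radius $b$ about the points
$\lambda_j+2ik\eta$. The resolvent identity gives
\begin{equation}\label{res}
\big\|(z-\A)^{-1}-(z-B)^{-1}\big\|\;\leq\;\frac{2b}{\rho(z)^2}
\qquad\text{if $\rho(z)\geq2b$.}
\end{equation}

For $m\geq M$, let $L_m$ be the line $\re z=\frac12(\lambda_m+\lambda_{m+1})$. On
it $\rho^2=\frac14\delta_m^2+y^2\geq4b^2$, where $y=\im z-2k\eta$. Let $\Pi_m$ and
$\Pi_m^0$ be the Riesz projectors of $\A$ and $B$ for the spectrum to the left of
$L_m$. Both are integrals over a large rectangle whose right side lies on $L_m$.
We move the other three sides to infinity. By~\eqref{res}, their contribution to
$\Pi_m-\Pi_m^0$ tends to zero, and thus
\begin{equation}\label{diff}
\|\Pi_m-\Pi^0_m\|\;\leq\;\frac1{2\pi}\int_{-\infty}^\infty
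\frac{2b\;dy}{\frac14\delta_m^2+y^2}\;=\;\frac{2b}{\delta_m}\;\leq\;\frac12 .
\end{equation}

Here $\Pi_m^0$ is the orthogonal projector onto the first $m+1$ eigenfunctions of
$\A(\omega)$. By~\eqref{diff}, each of $\Pi_m$ and $\Pi_m^0$ is injective on the
range of the other, so $\Pi_m$ has rank $m+1$. Moreover,
$\|\Pi_m\|\leq\frac32$. For $m>M$, the difference $\Pi_m-\Pi_{m-1}$ is a Riesz
projector of rank one and norm at most $2$. Its eigenvalue lies between $L_{m-1}$
and $L_m$, and hence in $D_m$. As $m\to\infty$, we have $\delta_m\to\infty$ and
$\Pi_m^0\to1$ strongly, so \eqref{diff} also shows that $\Pi_m\to1$ strongly.

To see that $\Pi_m$ is holomorphic, fix $\Omega_0\in U$ and a rectangle as above
for this parameter. The $\lambda_j(\omega)$ are continuous by the min-max
principle. For $\Omega$ near $\Omega_0$, the disks $D_0,\dots,D_m$ therefore stay
inside the rectangle and all the others stay outside. Thus $\Pi_m(\Omega)$ is
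locally the integral of the resolvent along a fixed contour, and this is
holomorphic in $\Omega$ by~\eqref{pert}.

\medskip\noindent{\bf The projectors $Q_n$.}
Extend $\Pi_m^\pm$ by zero on $\Hil^\mp$, and define for $j\geq1$
\[ Q_0=\Pi^+_M+\Pi^-_M,\qquad Q_{2j-1}=\Pi^+_{M+j}-\Pi^+_{M+j-1},\qquad
Q_{2j}=\Pi^-_{M+j}-\Pi^-_{M+j-1}. \]
The partial sums telescope, and $\Hil^+\perp\Hil^-$. So we have proved (i), (iii),
(iv) and the dimension statements in (ii), with $N=2M+2$.

For $n\geq1$, the eigenvalue $\zeta_n$ lies in a disk $D_m^\pm$ with $m>M$ and
$n\leq2m$, where $m$ is determined by $n$ and $M$. The upper bound in~\eqref{evb}
follows from $|\zeta_n|\leq\lambda_m^\pm+2|k|c+b$ and Lemma~\ref{rough}. Since the
eigenvalues of $\A(\omega)$ are non-negative, \eqref{Mdef} gives
$\lambda_m^\pm\geq4b$ and Theorem~\ref{gap} gives $\lambda_m^\pm\geq\gamma m$.
Hence
\begin{equation}\label{lower}
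\re\zeta_n\;\geq\;\lambda_m^\pm-b\;\geq\;\tfrac34\,\gamma\,m ,
\end{equation}
which implies the lower bound in~\eqref{evb} with $\varepsilon=\min(\gamma/4,1)$.

\medskip\noindent{\bf The case $N=1$.}
Suppose that $c\leq1$ and $4b\leq\gamma$, or else restrict $U$ by the condition
$|\omega|>\max\big(c,(4b/\gamma)^7\big)$. In either case $|\eta|\leq1$, and
\eqref{Mdef} holds with $M=0$. We now use the list of rank-one projectors
\[ \Pi_0^+,\quad\Pi_0^-,\quad\Pi_1^+-\Pi_0^+,\quad\Pi_1^--\Pi_0^-,\quad\dots \]
as $Q_0,Q_1,Q_2,\dots$ The arguments above apply again, with $n\leq2m+1\leq3m$
in~\eqref{lower} when $n\geq2$. Only the lower bound for $\zeta_1$ is not covered.
If $\Theta$ is its normalized eigenfunction, which is odd, then
$\re W=-\eta^2\sin^2\vartheta$ and Lemma~\ref{rough} give
\[ \re\zeta_1=\re\,\langle\Theta,\A(\Omega)\Theta\rangle
\;\geq\;\lambda_0^--\eta^2\;\geq\;1\;\geq\;\varepsilon . \]
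Finally, the rank count shows that all eigenvalues on $\Hil^+$ and on $\Hil^-$ are
algebraically simple. By~\eqref{onedim}, no eigenvalue occurs in both spaces, so
they are also algebraically simple on $\Hil$.
\end{proof}

\end{document}
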